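\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\calclayout

\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\II}{\mathcal{I}_\sigma}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[The sharp Widder theorem for nonlinear fractional diffusion]{Widder's theorem for nonlinear fractional diffusion: the sharp condition on the nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_t u+(-\Delta)^{\sigma/2}\varphi(u)=0$ in $\RR^N$, with $\varphi$ continuous and nondecreasing. If $\log(1+\varphi)$ is uniformly continuous, we prove that every nonnegative very weak solution has a Radon measure as initial trace and is determined by it. No boundedness, energy or additional growth assumption is made. For $N>\sigma$ this condition on $\varphi$ is necessary and sufficient for uniqueness of one-phase solutions, and also of nonnegative solutions if $\varphi$ is convex. Uniqueness of nonnegative solutions then fails whenever $\varphi$ is not bounded by an exponential. For convex $\varphi$ below this threshold we also identify all initial traces.
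\end{abstract}

\maketitle

\section{Introduction}

\subsection{Goal}
Widder's theorem states that a nonnegative solution of the heat equation is determined by its initial trace, however it behaves at infinity. We ask for which nonlinearities the same is true for the fractional filtration equation
\begin{equation}\label{E}\tag{E}
\partial_t u+(-\Delta)^{\sigma/2}\varphi(u)=0\quad\text{in }\RR^N\times(0,T),\qquad N\ge1,\quad 0<\sigma<2.
\end{equation}
Throughout, $\varphi:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with $\varphi(0)=0$. The answer is given by the condition
\begin{equation}\label{H}\tag{H}
\log(1+\varphi)\ \text{ is uniformly continuous.}
\end{equation}
It holds for all powers $u^m$, $m>0$, for the Stefan nonlinearity $(u-1)_+$, for $\log(1+u)$ and for $e^u-1$. It fails for $e^{u^p}-1$ if $p>1$.

\subsection{Precedents}
The linear theory goes back to \cite{Widder}; for the fractional heat equation see \cite{BPSV,BSV}. For the local porous medium equation, traces, existence and uniqueness were obtained in \cite{AC}, \cite{BCP} and \cite{DK1,Pierre}, respectively. Fast diffusion was treated in \cite{HP,DK3} and the Stefan problem in \cite{Korten}. The general theory of Dahlberg and Kenig \cite{DK2,DK3} covers nonlinearities for which $r\varphi'(r)/\varphi(r)$ stays between two suitable constants.

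In the nonlocal case, integrable data for $\varphi(u)=u^m$ were studied in \cite{PQRV}. For general $\varphi$, bounded integrable solutions are unique by \cite{dTEJ1}, and bounded solutions are unique by \cite{GMP2} if $\varphi$ is locally Lipschitz. Energy solutions with a finite measure as datum are unique for $m>1$ by \cite{GMP1}.

Solutions that grow at infinity were constructed for $m<1$ by Bonforte and V\'azquez \cite{BV}, in a class of \emph{weighted solutions}. Ruiz-Cases \cite{RC}, whose paper is our starting point, proved that nonnegative weighted solutions are determined by their traces when $N>\sigma$ and $(N-\sigma)/N<m<1$. Boudaoud, de Pablo and Quir\'os \cite{BPQ} have since studied uniqueness of weighted solutions for smaller $m$, with functions as data. Among the problems left open in \cite[Section 7]{RC} are very weak solutions that are not weighted, the case $N\le\sigma$, general nonlinearities, and growing solutions for $m>1$.

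\subsection{Main results}
Under \eqref{H}, every nonnegative very weak solution has an initial trace (Theorem~\ref{th:trace}) and is determined by it (Theorem~\ref{th:unique}). This settles the uniqueness part of the four problems just listed. The proof applies more generally to \emph{one-phase solutions}. For these the temperature $\varphi(u)$ is nonnegative, while the enthalpy $u$ is only required to be locally bounded below, as in the one-phase Stefan problem.

Theorem~\ref{th:nonunique} gives the converse for $N>\sigma$. Thus, with no further assumption on $\varphi$,
\[
\text{one-phase solutions are determined by their initial traces}\iff\eqref{H}.
\]
The same equivalence holds for nonnegative solutions if $\varphi$ is convex, concave, regularly varying or rapidly varying; see Corollary~\ref{co:iff}. For convex $\varphi$ the condition reads $\varphi'\le C(1+\varphi)$. For arbitrary $\varphi$, uniqueness of nonnegative solutions forces $\varphi(r)\le Ce^{Cr}$. We know of no earlier example of two nonnegative solutions of \eqref{E} with the same trace for a nonlinearity of this type.

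Finally, for convex $\varphi\not\equiv0$ satisfying \eqref{H}, Theorem~\ref{th:exist} identifies the initial traces. They are the nonnegative measures of the form $f+(-\Delta)^{\sigma/2}V$, where $f,V\ge0$ and both $\varphi(f)$ and $V$ are integrable against $(1+|x|)^{-N-\sigma}$. This gives a complete Widder theory for the fractional slow diffusion equation and for the one-phase fractional Stefan problem.

Uniqueness rests on two facts. First, a lower bound on $u$ gives a hidden energy estimate, which is enough to compare very weak solutions in a ball. Second, the exterior of a large ball acts on the time-integrated equation as a small constant added to $u$. Condition \eqref{H} says that such a constant can be absorbed by running time slightly faster. When \eqref{H} fails, arbitrarily small additions to $u$ can raise $\varphi(u)$ by a fixed factor, and we use this to bring a signal in from infinity.

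\subsection{Outline of the paper}
Section~\ref{se:prelim} collects known facts. Section~\ref{se:comparison} contains the comparison theory. Traces are obtained in Section~\ref{se:traces} and solutions are constructed in Section~\ref{se:existence}. Section~\ref{se:uniqueness} proves uniqueness and its converse. Section~\ref{se:comments} describes what remains open.

\section{Preliminaries}\label{se:prelim}

\subsection{On the fractional Laplacian}
We write $\LL=(-\Delta)^{\sigma/2}$, denote its kernel by $J(z)=C_{N,\sigma}|z|^{-N-\sigma}$, and set
\[
\EE(f,g)=\frac12\iint (f(x)-f(y))(g(x)-g(y))J(x-y)\,dx\,dy,\qquad \EE(f)=\EE(f,f).
\]
The \emph{tails} of $f$ are
\[
\TT_R(f)=\int_{\RR^N}\frac{|f(y)|}{(R+|y|)^{N+\sigma}}\,dy .
\]
Let $L^1_\rho$ be the space with norm $\TT_1$. If $f\in L^1_\rho$, then $\LL f$ is a distribution and $\TT_R(f)\to0$ as $R\to\infty$. Inequalities involving $\LL$ are meant in the sense of distributions.

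We recall Kato's inequality. If $f\in L^1_\rho$ and $\LL f\le g$ in an open set $\Omega$, with $g\in L^1_{\rm loc}(\Omega)$, then $\LL f_+\le g\one_{\{f>0\}}$ in $\Omega$. It follows by mollifying $f$ and using $\LL\Phi(f)\le\Phi'(f)\LL f$ for smooth convex approximations $\Phi$ of the positive part.

Suppose moreover that $f_+$ is bounded and has compact support in $\Omega$. Then the inequality holds in $\RR^N$, since $\LL f_+\le0$ off that support. Mollifying again, we get $f_+\in H^{\sigma/2}(\RR^N)$ and
\begin{equation}\label{eq:kato}
\EE(f_+,\xi)\le\int_{\{f>0\}}g\,\xi\qquad\text{for all bounded, compactly supported }0\le\xi\in H^{\sigma/2}(\RR^N).
\end{equation}

\subsection{Potential theory in a ball}
We refer to \cite{Landkof,Bogdan}. The Green operator $G_\Omega$ of a ball $\Omega$ preserves positivity. It is bounded from finite measures to $L^1$ and from $L^\infty$ to $L^\infty$. We have $\LL G_\Omega\mu=\mu$ in $\Omega$ and $G_\Omega\mu=0$ outside $\Omega$. The function
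\begin{equation}\label{eq:martin}
\mathcal M_r(x)=(r^2-|x|^2)^{\sigma/2-1}\one_{B_r}(x)
\end{equation}
is integrable, satisfies $\LL\mathcal M_r=0$ in $B_r$, and blows up at $\partial B_r$.

For $0\le A\in L^1_\rho$, let $\mathcal P_rA=A$ outside $B_r$ and
\[
\mathcal P_rA(x)=c_{N,\sigma}\int_{|y|>r}\Big(\frac{r^2-|x|^2}{|y|^2-r^2}\Big)^{\sigma/2}\frac{A(y)}{|x-y|^N}\,dy,\qquad x\in B_r .
\]
Integrating this Poisson kernel in $r$ gives
\begin{equation}\label{eq:poisson}
\frac1R\int_{4R}^{5R}\mathcal P_rA(x)\,dr\le CR^\sigma\TT_R(A),\qquad x\in B_{3R}.
\end{equation}
For almost every $r$ we have $\mathcal P_rA\in L^1_\rho$ and $\LL\mathcal P_rA=0$ in $B_r$.

We will use two mean value inequalities for $f\in L^1_\rho$. If $D\Subset\Omega$ are balls and $c\ge0$, then
\begin{align}
\LL f\le c\text{ in }\Omega&\ \Longrightarrow\ f\le C_{D,\Omega}\big(c+\TT_1(f_+)\big)\text{ in }D,\label{eq:upper}\\
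f\ge0,\ \ \LL f\ge0\text{ in }B_{R+2}&\ \Longrightarrow\ f\ge c_R\,\TT_1(f)\text{ in }B_R,\label{eq:lower}
\end{align}
with $c_R>0$. To obtain them, mollify $f$, compare its value at a point with its Poisson integrals over balls centered there, and average in the radius. For \eqref{eq:upper} average as in \eqref{eq:poisson}; for \eqref{eq:lower} use the weight $r^{N-1}$ on $(0,1)$.

\subsection{On the concepts of solution}
We extend $\varphi$ by zero to $(-\infty,0)$ and put
\[
\psi=1+\varphi,\qquad \Lambda(c)=\sup_{r\in\RR}\frac{\psi(r+c)}{\psi(r)}\quad(c\ge0).
\]
Replacing $\varphi$ by $\psi$ does not change \eqref{E}. Condition \eqref{H} means that $\Lambda(c)\to1$ as $c\to0$. Since $\Lambda(c+c')\le\Lambda(c)\Lambda(c')$, it implies that $\Lambda$ is finite everywhere.

\begin{Definition}
A \emph{very weak solution} is a function $u\in L^1_{\rm loc}(\RR^N\times(0,T))$, with $\varphi(u)\in L^1_{\rm loc}((0,T);L^1_\rho)$, that satisfies \eqref{E} in the sense of distributions. It is a \emph{one-phase solution} if it is bounded below on $B\times(0,T)$ for every ball $B$. A Radon measure $\mu$ is its \emph{initial trace} if
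\[
\operatorname*{ess\,lim}_{t\to0^+}\int u(t)\phi=\int\phi\,d\mu\qquad\text{for all }\phi\in C_c(\RR^N).
\]
\end{Definition}

Nonnegative very weak solutions are one-phase solutions. The integrability of $\varphi(u)$ is just what is needed for the equation to make sense. Each very weak solution has a set of \emph{regular times}, of full measure, at which $u(t)\in L^1_{\rm loc}$ and
\begin{equation}\label{eq:jump}
u(t)+\LL\int_s^t\psi(u)=u(s).
\end{equation}

Our approximations will use the following result of del Teso, Endal and Jakobsen \cite{dTEJ1,dTEJ2}.

\begin{Theorem}\label{th:bounded}
For each $f\in L^1\cap L^\infty(\RR^N)$ there is a global very weak solution $S(t)f\in C([0,\infty);L^1_{\rm loc})$ with $S(0)f=f$. These solutions satisfy
\[
\|S(t)f\|_\infty\le\|f\|_\infty,\qquad \int(S(t)f-S(t)g)_+\le\int(f-g)_+,\qquad\int_0^T\EE(\varphi(S(t)f))\,dt<\infty .
\]
\end{Theorem}

\section{Comparison of solutions growing at infinity}\label{se:comparison}

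As in the potential method of \cite{Pierre}, we integrate in time. If $u$ has trace $\mu$, then $w=\int_0^t\psi(u)$ formally solves $\partial_tw=\psi(\mu-\LL w)$.

\begin{Definition}
Let $\Omega$ be a ball and $\mu$ a finite signed measure on $\Omega$. A pair $(w,u)$ is \emph{admissible} in $\Omega\times(0,T)$ with datum $\mu$ if $w\in W^{1,1}((0,T);L^1_\rho)$, $\partial_tw\ge0$, $u\in L^1(\Omega\times(0,T))$ is bounded below, and
\[
u(t)+\LL w(t)=\mu\quad\text{in }\Omega,\text{ for a.e. }t.
\]
It is a \emph{subsolution} if moreover $\partial_tw\le\psi(u)$ a.e.\ in $\Omega\times(0,T)$, and a \emph{supersolution} if $\partial_tw\ge\psi(u)$ there. Its \emph{potential} is $U=G_\Omega\mu-w$.
\end{Definition}

The potential is nonincreasing in time, and $\LL U=u$ in $\Omega$. If $u\ge-\ell$, then by continuity $\LL U(t)\ge-\ell$ for every $t\in[0,T]$.

\subsection{Comparison in a ball}
For a very weak solution the product $u\,\psi(u)$ need not be integrable. We first show that it is integrable where the potential is bounded.

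\begin{Lemma}[Hidden energy]\label{le:energy}
Let $(w,u)$ be admissible, with $u\ge-\ell$ and $\ell\ge0$. For every ball $D\Subset\Omega$ and every $k\in\RR$,
\[
\int_0^T\!\!\int_D|u|\,\partial_tw\,\one_{\{U<k\}}\le C,
\]
where $C$ depends only on $\sigma$, $D$, $\Omega$, $\ell$ and an upper bound for $\TT_1((k-U(T))_+)$.
\end{Lemma}

\begin{proof}
Take balls $D\Subset D_1\Subset D_2\Subset D_3\Subset\Omega$. By \eqref{eq:upper}, $A=(k-U(T))_+$ is bounded on $D_3$ by a constant $M$. Let $0\le\chi\le1$ be smooth, equal to $0$ on $D$ and to $1$ outside $D_1$. Set
\[
b=M\chi+A\one_{\RR^N\setminus D_3},\qquad Y(t)=(k-U(t)-b)_+ .
\]
Then $\LL b$ is bounded in $D_2$. The function $Y$ is nondecreasing in time, bounded by $M$ and supported in $\overline{D_1}$. By Kato's inequality, $\LL Y\le(C_1-|u|)\one_{\{Y>0\}}$. Hence \eqref{eq:kato} gives $\EE(Y(t))\le C_2$ for a.e.\ $t$. With $\xi=Y(t+h)-Y(t)\ge0$ it also gives
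\[
\EE(Y(t+h))-\EE(Y(t))=\EE(Y(t+h)+Y(t),\xi)\le\int\big(2C_1-|u(t)|\one_{\{Y(t)>0\}}\big)\xi .
\]
Dividing by $h$ and integrating in time, we obtain
\[
\int_0^{T-h}\!\!\int|u(t)|\one_{\{Y(t)>0\}}\frac{Y(t+h)-Y(t)}h\le C_2+2C_1M|D_1| .
\]
In $D$ we have $\{Y>0\}=\{U<k\}$, and $\partial_tY=\partial_tw$ on this set. Fatou's lemma concludes the proof.
\end{proof}

The next lemma is a maximum principle for functions whose derivatives are merely integrable. We show that the energy of the solution of an obstacle problem cannot increase. The first part of the proof is a version of the Lewy--Stampacchia inequality \cite{LS}.

\begin{Lemma}\label{le:max}
Let $D$ be a ball and let $f\in W^{1,1}((0,T);L^1_\rho)$ be bounded above. Suppose that $f(0)\le0$, that $f\le0$ outside a fixed compact subset of $D$, and that $\LL f(t)\le g(t)$ in $D$ for a.e.\ $t$, where $g\in L^1(D\times(0,T))$. Assume also:
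\begin{enumerate}
\item[(i)] $\partial_tf\le0$ a.e.\ on $\{f>0,\ g>0\}$;
\item[(ii)] there is $0\le e\in L^1(D\times(0,T))$ such that
\[
g_+(x,t)\,(\partial_tf)_+(x,s)\le e(x,t)+e(x,s)
\]
for a.e.\ $(x,t,s)$ with $f(x,t)>0$ and $f(x,s)>0$.
\end{enumerate}
Then $f\le0$.
\end{Lemma}

\begin{proof}
Put $F=f_+$ and $\gamma=g_+\one_{\{f>0\}}$. Let $X$ be the Hilbert space of functions in $H^{\sigma/2}(\RR^N)$ that vanish outside $D$, with scalar product $\EE$. By \eqref{eq:kato}, for a.e.\ $t$ we have $F(t)\in X$ and
\[
E(t):=\min\{\EE(q):q\in X,\ q\ge F(t)\}\le\EE(F(t))\le\|F\|_\infty\int\gamma(t).
\]
Thus $E\in L^1(0,T)$.

Fix such a time, and let $p=p(t)$ minimize the strictly convex functional
\[
I(q)=\frac12\EE(q)+\int\gamma\,(F-q)_+
\]
over $X$. By truncation, $0\le p\le\|F\|_\infty$. Comparing $p$ with $p-\varepsilon\xi$ we find
\begin{equation}\label{eq:LS}
\EE(p,\xi)\le\int\gamma\,\xi\qquad\text{for all bounded }0\le\xi\in X.
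\end{equation}
For $\xi=(F-p)_+$ we have $\EE(F-p,\xi)\ge\EE(\xi)$, so \eqref{eq:kato} gives $\EE(p,\xi)\le\int\gamma\xi-\EE(\xi)$. Therefore $I(p+\xi)\le I(p)-\frac12\EE(\xi)$, and $\xi=0$. It follows that $p\ge F$, and that $p$ is the minimizer in the definition of $E(t)$.

Now $q=p(s)+(F(t)-F(s))_+\ge F(t)$, so $\EE(p(t),q-p(t))\ge0$. Using convexity and \eqref{eq:LS},
\[
E(t)-E(s)\le2\EE\big(p(t),p(t)-p(s)\big)\le2\int\gamma(t)\,(F(t)-F(s))_+ .
\]
Extend $F$, $E$ and $e$ by zero to negative times, take $s=t-h$ and integrate:
\[
\frac1h\int_{t_1-h}^{t_1}E\le2\int_0^{t_1}\!\!\int_D\gamma(x,t)\,\frac1h\int_{t-h}^t(\partial_tF)_+(x,s)\,ds\,dx\,dt .
\]
As $h\to0$ the integrand tends a.e.\ to $\gamma\,(\partial_tF)_+$, which vanishes by (i). By (ii) it is bounded by $e(x,t)+\frac1h\int_{t-h}^te(x,s)\,ds$, which converges in $L^1$. So the right-hand side tends to zero. Hence $E=0$ a.e., and $F=0$.
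\end{proof}

We can now compare a subsolution with a supersolution that has been perturbed and accelerated in time. In the rest of the section balls are centered at the origin.

\begin{Proposition}\label{pr:comparison}
Let $(w_1,u_1)$ be a subsolution in $\Omega\times(0,T)$ and $(w_2,u_2)$ a supersolution in $\Omega\times(0,T')$, with data $\mu_1\le\mu_2$. Let $c\ge0$ be such that $\Lambda=\Lambda(c)$ is finite and $\Lambda T<T'$. Let $D\Subset\Omega$ be a ball, and let $b\in L^1_\rho$ be bounded below in $D$, with $\LL b\ge-c$ in $D$. If
\[
w_1(t)\le w_2(\Lambda t)+b
\]
holds at $t=0$, and holds outside $D$ for $0\le t\le T$, then it holds in $\RR^N$ for $0\le t\le T$.
\end{Proposition}

\begin{proof}
Write $D=B_r$, and let $u_1,u_2\ge-\ell$ with $\ell\ge0$. Choose $0<\varepsilon<T'-\Lambda T$ such that $\LL U_2(\varepsilon)=u_2(\varepsilon)\in L^1(\Omega)$. For $k>0$ set
\begin{gather*}
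\tau=\Lambda t+\varepsilon,\qquad\Pi=G_\Omega(u_2(\varepsilon)-k)_+,\\
f(t)=w_1(t)-w_2(\tau)-b-2\Pi-\varepsilon\mathcal M_r .
\end{gather*}
Then $f\le0$ at $t=0$ and outside $D$. In $D$ we have $\LL f\le g:=u_2(\tau)+c-u_1(t)$. We check the remaining hypotheses of Lemma~\ref{le:max}.

Since $\LL(U_2(\varepsilon)-\Pi)\le k$ and $\LL U_1(T)\ge-\ell$ in $\Omega$, estimate \eqref{eq:upper} gives
\[
U_2(\tau)\le U_2(\varepsilon)\le\Pi+C,\qquad U_1(t)\ge U_1(T)\ge-C\qquad\text{in }D.
\]
Also $w_1(t)-w_2(\tau)\le U_2(\tau)-U_1(t)$, because $\mu_1\le\mu_2$. Hence
\[
f\le C-U_1(t)-\Pi-\varepsilon\mathcal M_r\qquad\text{in }D.
\]
So $f$ is bounded above, and it is negative near $\partial D$ by \eqref{eq:martin}. Moreover $U_1(t)$, $\Pi$ and $U_2(\tau)$ are bounded above on $\{f>0\}$. By Lemma~\ref{le:energy}, the function
\[
e=\one_{\{f>0\}}\Big[(|u_1(t)|+c+2\ell)\,\partial_tw_1(t)+(|u_2(\tau)|+c+2\ell)\,(\partial_tw_2)(\tau)\Big]
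\]
is therefore integrable.

To check (ii), note that $g_+(t)\le|u_2(\tau)|+c+\ell$ and $(\partial_tf)_+(s)\le\partial_tw_1(s)$. Where $u_2(\tau)\le u_1(s)$ we have $|u_2(\tau)|\le|u_1(s)|+\ell$, so the product is at most $e(s)$. Elsewhere
\[
\partial_tw_1(s)\le\psi(u_1(s))\le\psi(u_2(\tau))\le(\partial_tw_2)(\tau),
\]
so the product is at most $e(t)$. Finally, (i) holds because on $\{g>0\}$
\[
\partial_tw_1(t)\le\psi(u_2(\tau)+c)\le\Lambda\psi(u_2(\tau))\le\Lambda(\partial_tw_2)(\tau).
\]
Thus $f\le0$. Let $k\to\infty$, so that $\Pi\to0$ in $L^1$, and then let $\varepsilon\to0$.
\end{proof}

\subsection{The influence of infinity}
The next estimate is the key to all our positive results. It says that the data outside a ball can at most speed up the evolution inside it, by a factor controlled by the tail. Rescaling time is a familiar device for homogeneous equations \cite{BC}; here no homogeneity is used.

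\begin{Theorem}[Localization]\label{th:local}
Assume \eqref{H}. Let $(w_1,u_1)$ be a subsolution in $B_{6R}\times(0,T)$ and $(w_2,u_2)$ a supersolution in $B_{6R}\times(0,T')$, with data $\mu_1\le\mu_2$ and $w_1(0)=0\le w_2(0)$. Put $\Lambda_R=\Lambda\big(C_0\TT_R(w_1(T))\big)$, where $C_0=C_0(N,\sigma)$. Then
\[
w_1(t)\le w_2(\Lambda_Rt)\quad\text{in }B_R,\qquad\text{whenever }t\le T\text{ and }\Lambda_Rt<T'.
\]
\end{Theorem}

\begin{proof}
Let $A=w_1(T)$, and consider only times as in the statement. For a.e.\ $r\in(4R,5R)$, apply Proposition~\ref{pr:comparison} with $c=0$, $D=B_r$ and $b=\mathcal P_rA$. This gives $w_1(t)\le w_2(t)+\mathcal P_rA$. By \eqref{eq:poisson},
\[
w_1(t)-w_2(t)\le M:=CR^\sigma\TT_R(A)\qquad\text{in }B_{3R}.
\]
Let $0\le\chi\le1$ be smooth, equal to $0$ on $B_1$ and to $1$ outside $B_2$. Set
\[
b=M\chi(\cdot/R)+A\one_{\RR^N\setminus B_{3R}}.
\]
Then $|\LL b|\le C_0\TT_R(A)$ in $B_{2R}$, and $w_1(t)\le w_2(t)+b\le w_2(\Lambda_Rt)+b$ outside $B_{2R}$. Apply Proposition~\ref{pr:comparison} again, now with $D=B_{2R}$ and $c=C_0\TT_R(A)$. The result follows because $b=0$ in $B_R$.
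\end{proof}

Since $\Lambda_R\to1$ as $R\to\infty$, we obtain a global comparison principle.

\begin{Corollary}\label{co:global}
Assume \eqref{H}. Let $(w_1,u_1)$ be a subsolution and $(w_2,u_2)$ a supersolution in $B\times(0,T)$ for every ball $B$, with data $\mu_1\le\mu_2$ and $w_1(0)=0\le w_2(0)$. Then $w_1\le w_2$.
\end{Corollary}

\section{Existence of initial traces}\label{se:traces}

\begin{Theorem}\label{th:trace}
Assume \eqref{H}, and let $u$ be a one-phase solution in $\RR^N\times(0,T)$. Then $u$ has an initial trace $\mu$, and $w(t)=\int_0^t\psi(u)$ belongs to $L^1_\rho$ for $t<T$. The pair $(w,u)$ is both a subsolution and a supersolution with datum $\mu$ in $B\times(0,T')$, for every ball $B$ and every $T'<T$.
\end{Theorem}

\begin{proof}
Fix a regular time $t_1$ and put $Z_s=\int_s^{t_1}\psi(u)$ for regular $s<t_1$. We claim that $\TT_1(Z_s)$ stays bounded as $s\to0$. Suppose instead that it tends to infinity.

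Let $\Lambda=\Lambda(1)$ and fix $t_2>0$ with $t_1+\Lambda t_2<T$. Take $0\le\eta\in C_c^\infty(B_2)$ with $\eta\not\equiv0$ and $\LL\eta\le1$, and put $\eta_R=R^\sigma\eta(\cdot/R)$. Fix $R,k>0$, and let $\Omega=B_{2R+2}$ and $\Pi=G_\Omega(u(t_1)-k)_+$. Let $u\ge-\ell$ in $\Omega$, with $\ell\ge0$. By \eqref{eq:jump},
\[
\LL\big(Z_s+\Pi+(k+\ell)G_\Omega1\big)\ge0\quad\text{in }\Omega.
\]
Hence \eqref{eq:lower} shows that $Z_s+\Pi\ge\eta_R$ for small $s$.

The functions
\[
w_1(t)=\int_{t_1}^{s+t}\psi(u),\qquad w_2(t)=\int_{t_1}^{t_1+t}\psi(u),
\]
paired with $u(s+t)$ and $u(t_1+t)$, are a subsolution and a supersolution with the same datum $u(t_1)$. Proposition~\ref{pr:comparison} applies with $c=1$, $D=B_{2R}$ and $b=\Pi-\eta_R$. At $t=t_2$ it gives
\[
V:=\int_{t_2}^{t_1+\Lambda t_2}\psi(u)\ge w_2(\Lambda t_2)-w_1(t_2)\ge\eta_R-\Pi .
\]
Letting $k\to\infty$ we get $V\ge\eta_R$. Thus $\TT_R(V)\ge\TT_1(\eta)>0$ for every $R$, which contradicts $V\in L^1_\rho$. The claim is proved.

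By the claim, $w\in W^{1,1}((0,T');L^1_\rho)$. By \eqref{eq:jump}, the distribution $\mu=u(t)+\LL w(t)$ does not depend on the regular time $t$, and $u(t)\to\mu$ in distributions as $t\to0$. Since $u$ is locally bounded below, $u(t)$ is bounded in $L^1_{\rm loc}$ for $t<T'$. Hence $\mu$ is a Radon measure and the convergence is vague.
\end{proof}

\section{Existence of solutions with initial data a measure}\label{se:existence}

We begin with a compactness lemma that does not require \eqref{H}. It combines the compensated compactness argument of \cite[Lemma 5.1]{Lions} with Minty's monotonicity method.

\begin{Lemma}\label{le:closure}
Let $\varphi$ be unbounded, let $u^n$ be solutions given by Theorem~\ref{th:bounded}, and let $I\subset(0,\infty)$ be a bounded open interval. Assume that, for every ball $B$, the $u^n$ are uniformly bounded below on $B\times I$ and
\[
\sup_n\iint_{B\times I}|u^n|\psi(u^n)<\infty,\qquad\lim_{R\to\infty}\sup_n\TT_R\Big(\int_I\psi(u^n)\Big)=0 .
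\]
Then, along a subsequence, $u^n\rightharpoonup u$ in $L^1(B\times I)$ for every $B$, and $\psi(u^n)\rightharpoonup\psi(u)$ in $L^1(I;L^1_\rho)$. In particular $u$ is a very weak solution in $\RR^N\times I$.
\end{Lemma}

\begin{proof}
Both $u^n$ and $\psi(u^n)$ are uniformly integrable on $B\times I$, and the tails are uniformly small. So weak limits $u$ and $v$ exist in the stated spaces. We must show that $v=\psi(u)$.

Fix $k>0$. Let $\psi_k=\min\{\psi,\psi(k)\}$, $z^n=\psi(k)-\psi_k(u^n)$ and $\Theta(r)=\int_r^\infty(\psi(k)-\psi_k)$. The function $\Theta$ is convex. Hence for $\eta\in C_c^\infty(\RR^N)$ the equation gives
\[
\int\eta^2\big(\Theta(u^n(t))-\Theta(u^n(t-h))\big)\le\int_{t-h}^t\EE\big(\psi(u^n(s)),\eta^2z^n(t)\big)\,ds .
\]
At equal times,
\[
\EE(\psi(u^n),\eta^2z^n)\le-\EE(z^n,\eta^2z^n)\le-\EE(\eta z^n)+\psi(k)^2\EE(\eta).
\]
Divide by $h$, integrate in $t$ and let $h\to0$. Since $\Theta(u^n)$ is locally bounded, we get $\sup_n\int_I\EE(\eta z^n)<\infty$. Consequently, if $\varrho_\delta$ is an even mollifier in space, then $z^n*\varrho_\delta-z^n\to0$ in $L^2(B\times I)$ as $\delta\to0$, uniformly in $n$.

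Let $z$ be a weak* limit of $z^n$, and let $\phi\in C_c^\infty(\RR^N\times I)$. By uniform integrability, $\iint\phi u^nz^n$ differs from $\iint((\phi u^n)*\varrho_\delta)z^n$ by a quantity that tends to zero with $\delta$, uniformly in $n$. For fixed $\delta$, the equation shows that $(\phi u^n)*\varrho_\delta$ is bounded in $W^{1,1}(\RR^N\times I)$, so it converges strongly in $L^1$. Therefore $u^nz^n\to uz$ in distributions.

We may now pass to the limit in $(u^n-a)(\psi_k(u^n)-\psi_k(a))\ge0$. This gives
\[
(u-a)\big(\psi(k)-z-\psi_k(a)\big)\ge0\quad\text{a.e., for all rational }a.
\]
By continuity, $\psi(k)-z=\psi_k(u)$. So $\psi_k(u^n)\rightharpoonup\psi_k(u)$ for every $k$, and uniform integrability yields $v=\psi(u)$.
\end{proof}

The class of data is defined by a decomposition similar to the one used in \cite{GM} for semilinear elliptic equations.

\begin{Definition}
$\mathfrak M_\varphi$ is the set of nonnegative Radon measures of the form $\mu=f+\LL V$, where $0\le f\in L^1_{\rm loc}$, $V\ge0$ and $\varphi(f),V\in L^1_\rho$.
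\end{Definition}

For instance, if $\varphi(u)=u^m$ with $m\ge1$, it contains every $f\ge0$ with $f^m\in L^1_\rho$.

\begin{Theorem}\label{th:exist}
Let $\varphi\not\equiv0$ be convex and satisfy \eqref{H}. The trace of every nonnegative very weak solution belongs to $\mathfrak M_\varphi$. Conversely, every $\mu\in\mathfrak M_\varphi$ is the trace of a nonnegative very weak solution in $\RR^N\times(0,\infty)$.
\end{Theorem}

\begin{proof}
For the first assertion take $f=u(t)$ and $V=w(t)$ in Theorem~\ref{th:trace}.

For the converse we use two consequences of convexity. First, $\psi(r)\ge c_0r$ for some $c_0>0$. Second,
\begin{equation}\label{eq:entropy}
\int\varphi(S(t)g)\le\int\varphi(g),\qquad0\le g\in L^1\cap L^\infty .
\end{equation}
Indeed, comparison with $S(t)\min\{g,k\}\le k$ gives $\int(S(t)g-k)_+\le\int(g-k)_+$, and $\varphi$ is a superposition of the functions $(r-k)_+$, $k\ge0$.

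Let $\mu=f+\LL V$, and let $\mu_n,f_n,V_n$ be the mollifications at scale $1/n$. By Jensen's inequality, for $R\ge1$,
\[
\TT_R(V_n+\psi(f_n))\le C\TT_R(V+\psi(f))=:\varepsilon(R),
\]
and $\varepsilon(R)\to0$. Set $u^n=S(t)(\mu_n\one_{B_n})\ge0$ and $w^n=\int_0^t\psi(u^n)$. Fix $T>0$.

\emph{Step 1: tails.} The function $M_n(R)=\TT_R(w^n(T))$ is continuous and decreases to zero. Put $\bar u=S(t)(f_n\one_{B_{6R}})$. The pair $(V_n+\int_0^t\psi(\bar u),\bar u)$ is a supersolution in $B_{6R}$ with datum $\mu_n$. If $M_n(R)\le1$, then Theorem~\ref{th:local} and \eqref{eq:entropy} give
\[
\int_{B_R}w^n(T)\le C_T\int_{B_{6R}}\big(V_n+\psi(f_n)\big).
\]
The same then holds for all radii $2^iR$, $i\ge0$. Multiplying by $(2^iR)^{-N-\sigma}$ and summing, we see that $M_n(R)\le1$ implies $M_n(R)\le C_T'\varepsilon(R)$. Choose $R_0\ge1$ with $C_T'\varepsilon(R_0)<1$. By continuity,
\begin{equation}\label{eq:tails}
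\TT_R(w^n(T))\le C_T'\varepsilon(R)<1\qquad\text{for all }R\ge R_0\text{ and all }n.
\end{equation}

\emph{Step 2: positive times.} Fix $R\ge R_0$ and let $n>6R$. Put $\Omega=B_{6R}$, $\nu_n=\mu_n\one_\Omega$ and $h_n(t)=e^{-t\LL}\nu_n$. Then $\|h_n(t)\|_1\le C$ and $\|h_n(t)\|_\infty\le Ct^{-N/\sigma}$. The pair $(\int_0^{c_0t}h_n,\,h_n(c_0t))$ is a subsolution with datum $\nu_n$. By Corollary~\ref{co:global}, the potential of $(w^n,u^n)$ in $\Omega$ satisfies
\[
U^n(t)\le G_\Omega\nu_n-\int_0^{c_0t}h_n .
\]
The right-hand side is bounded in $L^1$, and its fractional Laplacian in $\Omega$ is $h_n(c_0t)$. By \eqref{eq:upper}, $U^n\le C_\delta$ in $B_R\times(\delta,T)$ for each $\delta>0$. Lemma~\ref{le:energy} and \eqref{eq:tails} now bound $\int_\delta^T\int_{B_R}u^n\psi(u^n)$ uniformly in $n$. Lemma~\ref{le:closure} and a diagonal argument give a limit $u\ge0$, which is a very weak solution in $\RR^N\times(0,\infty)$.

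\emph{Step 3: the trace.} The pair $\big(\int_0^\delta h_n+t\,\psi(C\delta^{-N/\sigma}),\,h_n(\delta)\big)$ is a supersolution with datum $\nu_n$. By Theorem~\ref{th:local} and \eqref{eq:tails},
\[
\int_{B_R}w^n(t)\le C\delta+C_\delta\,t .
\]
Together with \eqref{eq:tails}, this shows that $w^n(t)\to0$ in $L^1_\rho$ as $t\to0$, uniformly in $n$. Hence $w^n(t)\rightharpoonup w(t)=\int_0^t\psi(u)$ in $L^1_\rho$. Passing to the limit in $u^n+\LL w^n=\mu_n\one_{B_n}$ gives $u+\LL w=\mu$. So $\mu$ is the trace of $u$.
\end{proof}

\section{Uniqueness}\label{se:uniqueness}

Uniqueness under \eqref{H} follows at once from the previous sections. Most of this section is devoted to the converse.

Let us explain the construction. We place blocks at widely separated scales. On each block $u$ sits at the foot of a steep rise of $\psi$, so the temperature can change by a fixed factor $K$ at almost no cost in enthalpy. Each block receives heat from the larger ones and loses it to a lattice of tiny cold holes. We choose the holes so that gain and loss balance. The balance is linear in the temperature, so it persists if the temperatures of all blocks are multiplied by $K$. This gives a second solution.

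Holes of the critical size used here come from homogenization theory \cite{CiMu,CaMe}. The mechanism is related to the nonuniqueness of positive solutions of linear equations with very large diffusivity at infinity; see \cite{Murata}.

\subsection{Auxiliary results}
In this subsection $N>\sigma$ and \eqref{H} fails. Then there are $K\in(1,2]$ and numbers $a_n<a_n'$ such that
\begin{equation}\label{eq:bad}
a_n'-a_n\to0,\qquad\psi(a_n')\ge K\psi(a_n).
\end{equation}
Since $\psi$ is continuous and monotone, necessarily $a_n\to\infty$ and $\psi(a_n)\to\infty$. For $\delta\in(0,1)$ and large $n$, let $a_n^\delta$ be the largest number with $\psi(a_n^\delta)\le\delta\psi(a_n)$. Our data will be nonnegative provided that
\begin{equation}\label{eq:N}
a_n^\delta/a_n\to1\qquad\text{for every }\delta\in(0,1).
\end{equation}
We use the notation
\[
Q=[2,3]^N,\quad Q^*=(1,4)^N,\quad c_Q=\int_QJ,\quad\beta_j=\frac1{j(j+1)},\quad\theta_j=\sum_{i>j}\beta_i=\frac1{j+1}.
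\]

\begin{Lemma}[One block]\label{le:block}
For every large $j$ there are arbitrarily large $R$ with the following property. Put $\lambda=\beta_jR^\sigma/c_Q$. There exist
\begin{itemize}
\item a number $a'$ with $\psi(a')\ge K\lambda$,
\item bounded functions $f$ and $\nu\ge0$, vanishing outside $RQ$,
\item continuous functions $H^+\ge0$ and $H^-\le\lambda$, with compact support in $RQ^*$,
\item a continuous function $0\le Y\le2^{-j}\lambda$, with $\LL Y$ bounded,
\end{itemize}
such that, with $C=C(N,\sigma)$,
\begin{enumerate}
\item[(i)] $\int|H^\pm-\lambda\one_{RQ}|\le Cj^{-1/4}\lambda R^N$;
\item[(ii)] $|\LL H^\pm-\theta_j\one_{RQ}+\nu|\le Cj^{-3/2}$ in $\RR^N$;
\item[(iii)] $\psi(f+6\nu)\le H^+$ in $RQ$;
\item[(iv)] $\{H^->0\}\subset RQ$, and on this set $\nu=0$ and $\LL Y=a'-f$.
\end{enumerate}
If \eqref{eq:N} holds, we can take $f\ge0$.
\end{Lemma}

\begin{proof}
Fix $j$, and put $\delta=j^{-1/4}$ and $\kappa=c_Q\theta_j/\beta_j$. Let $\II$ be the Riesz kernel, so that $\LL(\II*g)=g$. By mollifying the equilibrium measure of a ball slightly smaller than $B_1$, we find a radial function $0\le\omega\in C_c^\infty(B_1)$ with $\II*\omega\le1$ in $\RR^N$ and $\II*\omega\ge1-\delta$ in $B_1$. Fix $\Gamma\ge1$ such that $\II*\omega\le\delta$ outside $B_\Gamma$.

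\emph{Step 1: the holes.} Divide $Q$ into cubes $C_z$ with centers $z$ and small side $d$, where $1/d$ is an integer. Define $r$ by $r^{N-\sigma}\int\omega=\kappa d^N$, so that $r/d\to0$ as $d\to0$. Set
\[
\tilde\nu=\sum_zr^{-\sigma}\omega\Big(\frac{\cdot-z}r\Big),\qquad\zeta=\II*(\tilde\nu-\kappa\one_Q),\qquad\mathcal N=\bigcup_zB_{\Gamma r}(z)\subset Q.
\]
Let $p(y)=(\II*\omega)((y-z(y))/r)$, where $z(y)$ is a center nearest to $y$. We claim that
\begin{equation}\label{eq:corrector}
|\zeta-p|\le C\kappa d^\sigma\quad\text{in }\RR^N.
\end{equation}

The restriction of $\tilde\nu-\kappa\one_Q$ to $C_z$ has zero mass and zero first moments. Its potential is therefore $O(\kappa d^{N+2}|y-z|^{\sigma-N-2})$ when $|y-z|\ge\sqrt N d$. Since $\sigma<2$, these terms add up to $O(\kappa d^\sigma)$. Only boundedly many centers remain. For each of them $\II*\kappa\one_{C_z}=O(\kappa d^\sigma)$. If $z\ne z(y)$, then $|y-z|\ge d/2$, and the potential of the hole at $z$ is also $O(\kappa d^\sigma)$. The hole at $z(y)$ contributes $p(y)$. This proves \eqref{eq:corrector}.

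The same expansion shows that $\zeta\to0$ in $C^2$ outside any neighborhood of $Q$. From now on $d$ is so small that $|\zeta-p|\le\delta$.

\emph{Step 2: the profiles.} Take smooth functions $0\le\eta^-\le\one_Q\le\eta^+\le1$ that equal $\one_Q$ at distance more than $\delta$ from $\partial Q$, with $\|\eta^\pm\|_{C^2}\le C\delta^{-2}$. Fix $\chi\in C_c^\infty(Q^*)$, independent of $j$, with $0\le\chi\le1$ and $\chi=1$ near $Q$. Define
\[
h^\pm=\eta^\pm+\chi\,(\pm2\delta-\zeta).
\]
As $d\to0$, $p\to0$ in measure on $Q^*$ and $\LL((1-\chi)\zeta)\to0$ uniformly. Hence, for small $d$,
\begin{equation}\label{eq:hpm}
\int|h^\pm-\one_Q|\le C\delta,\qquad|\LL h^\pm-\kappa\one_Q+\tilde\nu|\le C\delta^{-2}.
\end{equation}
We have $h^+\ge\eta^++\chi(\delta-p)$. Thus $h^+\ge\delta$ on $\mathcal N$, and $h^+\ge\one_Q$ elsewhere. Similarly $h^-\le\eta^--\chi(\delta+p)$. Thus $h^-\le\one_Q$, and $h^-\le0$ on the support of $\tilde\nu$.

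\emph{Step 3: scaling.} For large $n$ put $\lambda=\psi(a_n)$ and $a'=a_n'$, and define $R$ by $\lambda=\beta_jR^\sigma/c_Q$. Let $\tilde f=a_n^\delta\one_{\mathcal N}+a_n\one_{Q\setminus\mathcal N}$, and set
\begin{gather*}
H^\pm(Ry)=\lambda h^\pm(y),\qquad\nu(Ry)=\frac{\beta_j}{c_Q}\tilde\nu(y),\qquad f(Ry)=\tilde f(y)-6\nu(Ry),\\
Y(Ry)=R^\sigma\big(\II*(a'\one_Q-\tilde f)\big)(y).
\end{gather*}
Properties (i) and (ii) follow from \eqref{eq:hpm}, since $\beta_j\delta^{-2}\le j^{-3/2}$. Properties (iii) and (iv) follow from the pointwise bounds on $h^\pm$.

It remains to choose $d$. We have $\II*\one_{\mathcal N}\le C_j(r^\sigma+r^Nd^{-N})\le C_j'r^\sigma$, so
\[
0\le Y/\lambda\le C_j\big(a_n'-a_n+(a_n-a_n^\delta)r^\sigma\big),\qquad f\ge a_n^\delta-C_jr^{-\sigma}\ \text{ in }RQ .
\]
Choose $d=d_n$ with $(1+a_n-a_n^\delta)r^\sigma\to0$. Then $d_n\to0$, and $Y\le2^{-j}\lambda$ for large $n$. If \eqref{eq:N} holds, we can do this with $r^{-\sigma}$ comparable to $\big(a_n^\delta(1+a_n-a_n^\delta)\big)^{1/2}=o(a_n^\delta)$. Then also $f\ge0$ for large $n$.
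\end{proof}

\subsection{Main results}

\begin{Theorem}\label{th:unique}
Let $N\ge1$ and $0<\sigma<2$, and assume \eqref{H}. Two one-phase solutions in $\RR^N\times(0,T)$ with the same initial trace coincide almost everywhere. In particular, this holds for nonnegative very weak solutions.
\end{Theorem}

\begin{proof}
By Theorem~\ref{th:trace} and Corollary~\ref{co:global}, the function $w=\int_0^t\psi(u)$ is the same for both solutions. Hence so is $u=\mu-\LL w$.
\end{proof}

We say that $\varphi$ is \emph{rapidly varying} if $\varphi(\kappa r)/\varphi(r)\to0$ as $r\to\infty$ for every $\kappa\in(0,1)$.

\begin{Theorem}\label{th:nonunique}
Let $N>\sigma$ and suppose that \eqref{H} fails. Then some locally bounded function $u_0$ is the initial trace of two different one-phase solutions in $\RR^N\times(0,1)$. If $\Lambda(1)=\infty$, or if $\varphi$ is rapidly varying, both solutions can be taken nonnegative.
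\end{Theorem}

\begin{proof}
We first check that \eqref{eq:N} can be arranged in the last two cases. If $\varphi$ is rapidly varying, it holds for any sequence as in \eqref{eq:bad}. If $\Lambda(1)=\infty$, then $\Lambda(1/n)=\infty$, so there are $r_n$ with $\psi(r_n+1/n)\ge n\psi(r_n)$. Take $a_n'=r_n+1/n$, and $a_n\in[r_n,a_n')$ with $2\psi(a_n)=\psi(a_n')$. Then \eqref{eq:bad} holds with $K=2$, and $a_n^\delta\ge r_n$ for $n\ge2/\delta$.

\emph{Step 1: the datum.} All indices below are at least $j_0$, a large integer depending only on $N$ and $\sigma$. For each $j$ take a block from Lemma~\ref{le:block} and mark its objects with the subscript $j$. We choose the blocks so that $R_{j+1}\ge4^jR_j$. The sets $R_jQ^*$ are then disjoint, and $\lambda_j\to\infty$. Put $Q_j=R_jQ$ and $u_0=\sum_jf_j$.

We have $\lambda_i\int_{Q_i}J=\beta_i$. So property (i) gives, for $x\in Q_j$,
\begin{equation}\label{eq:interaction}
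-\LL H_i^\pm(x)=(J*H_i^\pm)(x)=
\begin{cases}\beta_i\big(1+O(i^{-1/4})\big),&i>j,\\ O(4^{-j}\beta_i),&i<j.\end{cases}
\end{equation}
The errors in \eqref{eq:interaction} and in (ii) add up to $O(j^{-5/4})$. To absorb them we use the weights $\alpha_j^\pm=1\pm j^{-1/8}$. Since $\sum_{i>j}(j^{-1/8}-i^{-1/8})\beta_i\ge cj^{-9/8}$, for $j\le n$ we have
\begin{equation}\label{eq:margin}
\begin{aligned}
\alpha_j^+\theta_j-\sum_{j<i\le n}\alpha_i^+\beta_i&\ge\theta_n+cj^{-9/8},\\
\alpha_j^-\theta_j-\sum_{j<i\le n}\alpha_i^-\beta_i&\le\theta_n-cj^{-9/8}.
\end{aligned}
\end{equation}

For $s\in\{0,K\}$ we consider the approximations
\[
u_0^n=\sum_{j\le n}\big(f_j+s\,\theta_n\one_{Q_j}\big),\qquad u^n=S(t)u_0^n,\qquad w^n=\int_0^t\psi(u^n),\qquad0\le t\le1.
\]
For both values of $s$, $u_0^n\to u_0$ locally uniformly.

\emph{Step 2: an upper bound.} Let $\overline H_n=\psi(3)+\sum_{j\le n}\alpha_j^+H_j^+$. By (ii), \eqref{eq:interaction} and \eqref{eq:margin},
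\[
\LL\overline H_n\ge\theta_n-2\nu_j\ \text{ in }Q_j\ (j\le n),\qquad\LL\overline H_n\ge-C\sum_{j\ge j_0}j^{-3/2}\ge-1\ \text{ elsewhere.}
\]
Put $\overline w=(t+s)\overline H_n$ and $\overline u=u_0^n-\LL\overline w$. Since $s\le t+s\le3$, we have $\overline u\le f_j+6\nu_j$ in $Q_j$ for $j\le n$, and $\overline u\le3$ elsewhere. By (iii), $\psi(\overline u)\le\overline H_n=\partial_t\overline w$. So $(\overline w,\overline u)$ is a supersolution with datum $u_0^n$.

It remains a supersolution, and $u^n$ remains a solution, if $\psi$ is replaced by $\psi(\min\{\cdot,\|u_0^n\|_\infty\})$. This truncated nonlinearity satisfies \eqref{H}. Corollary~\ref{co:global} therefore gives
\begin{equation}\label{eq:above}
w^n(t)\le(t+s)\overline H,\qquad\overline H=\psi(3)+\sum_j\alpha_j^+H_j^+ .
\end{equation}
The function $\overline H$ is locally bounded. It belongs to $L^1_\rho$ by (i), because $\sum\beta_j<\infty$.

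\emph{Step 3: a lower bound for $s=K$.} Put
\[
W_j=Kt\,\alpha_j^-H_j^--Y_j-2^{-j}\lambda_j,\qquad\underline w=\sum_{j\le n}(W_j)_+ .
\]
At a point $(x,t)$ where $W_j>0$ we have $H_j^->0$, $x\in Q_j$ and $Kt\ge2^{-j}$. There, by (ii) and (iv),
\[
\LL W_j\le Kt\big(\alpha_j^-\theta_j+Cj^{-3/2}\big)+f_j-a_j'.
\]
At the same point, for $i>j$, \eqref{eq:interaction} gives
\[
J*(W_i)_+\ge J*(W_i\one_{R_iQ^*})\ge Kt\,\alpha_i^-\beta_i(1-Ci^{-1/4})-C2^{-i}\beta_i .
\]
Moreover $\sum_{i>j}2^{-i}\beta_i\le Kt\,j^{-2}$. Hence, by \eqref{eq:margin},
\[
\LL W_j-\sum_{j<i\le n}J*(W_i)_+\le K\theta_n+f_j-a_j'=u_0^n-a_j'\qquad\text{on }\{W_j>0\}.
\]
The blocks with $i<j$ contribute nonpositive terms to $\LL\underline w$ there. So Kato's inequality gives $\LL\underline w\le\sum_{j\le n}(u_0^n-a_j')\one_{\{W_j>0\}}$, and therefore
\[
\LL(\underline w-w^n)\le g:=u^n-u_0^n+\sum_{j\le n}(u_0^n-a_j')\one_{\{W_j>0\}} .
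\]
Where $\underline w>w^n$ and $g>0$, some $W_j$ is positive and $u^n>a_j'$. There $\partial_tw^n\ge K\lambda_j\ge\partial_t\underline w$. All the functions involved are bounded, $\underline w(0)=0$, and $\underline w$ has compact support. Lemma~\ref{le:max}, applied in a large ball, gives
\begin{equation}\label{eq:below}
w^n\ge(W_j)_+\qquad\text{for }j\le n.
\end{equation}

\emph{Step 4: the limit.} Nonpositive data are stationary, so $u^n\ge\min\{u_0^n,0\}$. Thus the $u^n$ are locally uniformly bounded below, and they are nonnegative if \eqref{eq:N} holds. In any ball $\Omega$ their potentials satisfy
\[
-C_\Omega-3\overline H\le U^n\le C_\Omega ,
\]
by \eqref{eq:above}. Lemma~\ref{le:energy} and \eqref{eq:above} then give the hypotheses of Lemma~\ref{le:closure} on $I=(0,1)$.

We obtain one-phase solutions $u^{(0)}$ and $u^{(K)}$, one for each value of $s$. The functions $w^{(s)}=\int_0^t\psi(u^{(s)})$ satisfy $u^{(s)}+\LL w^{(s)}=u_0$, so both solutions have trace $u_0$. Finally, \eqref{eq:above}, \eqref{eq:below} and (i) give
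\[
\limsup_{j\to\infty}\frac1{\lambda_j|Q_j|}\int_{Q_j}w^{(0)}(1)\le1<K\le\liminf_{j\to\infty}\frac1{\lambda_j|Q_j|}\int_{Q_j}w^{(K)}(1).
\]
Hence the two solutions are different.
\end{proof}

\begin{Corollary}\label{co:iff}
Let $N>\sigma$.
\begin{enumerate}
\item[(a)] One-phase solutions are determined by their initial traces if and only if \eqref{H} holds.
\item[(b)] The same equivalence holds for nonnegative very weak solutions if $\varphi$ is convex, concave, regularly varying or rapidly varying. For convex $\varphi$, \eqref{H} is equivalent to $\varphi'\le C(1+\varphi)$.
\item[(c)] If nonnegative very weak solutions are determined by their initial traces, then $\varphi(r)\le Ce^{Cr}$ for some $C$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Part (a) restates the two theorems. Part (c) holds because $\psi(r)\le\Lambda(1)^{r+1}$ for $r\ge0$. In (b), the rapidly varying case is part of Theorem~\ref{th:nonunique}. A concave $\varphi$ is uniformly continuous, and a regularly varying one satisfies $\psi(r+1)/\psi(r)\to1$, so both satisfy \eqref{H}. If $\varphi$ is convex and $\Lambda(1)<\infty$, then $\varphi'(r)\le\psi(r+1)\le\Lambda(1)\psi(r)$. Then $\log\psi$ is Lipschitz and \eqref{H} holds.
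\end{proof}

Theorems~\ref{th:trace}, \ref{th:exist} and~\ref{th:unique} together give the full Widder correspondence.

\begin{Corollary}
Let $N\ge1$ and $0<\sigma<2$. Let $\varphi\not\equiv0$ be convex with $\varphi'\le C(1+\varphi)$, for example $u^m$ with $m\ge1$, $(u-1)_+$ or $e^u-1$. For every $T\in(0,\infty]$, the initial trace is a bijection from the nonnegative very weak solutions in $\RR^N\times(0,T)$ onto $\mathfrak M_\varphi$. In particular, every such solution extends to all positive times.
\end{Corollary}

The last statement contrasts with the local porous medium equation, whose solutions can blow up in finite time \cite{BCP}.

\section{Comments and possible extensions}\label{se:comments}

\textsc{Growth alone does not decide:} There are smooth increasing nonlinearities with $e^r\le1+\varphi(r)\le2e^r$ that violate \eqref{H}. They are rapidly varying, so for $N>\sigma$ nonnegative solutions are not unique. They are unique for both bounding nonlinearities.

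\textsc{Staircase nonlinearities:} For nonnegative solutions our results leave one class undecided. It consists of those $\varphi$ for which \eqref{H} fails but no sequence satisfies both \eqref{eq:bad} and \eqref{eq:N}. An example is a staircase with ever steeper steps lying between two linear functions. Our holes would then need negative enthalpy, and we do not know whether nonnegative solutions are unique.

\textsc{The case $N\le\sigma$:} The results on traces, existence and uniqueness include this case. The counterexample does not, because it uses the Riesz kernel and holes of small capacity.

\textsc{Data for fast diffusion:} For concave $\varphi$ we have proved that all nonnegative very weak solutions have traces and are determined by them. We have not described which traces occur. Sufficient conditions for powers are given in \cite{BV,RC}.

\end{document}
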